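\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Character sums and selfdual representations]{Quadratic character sums and the selfdual representations of van Geemen and Top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
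We give a short proof of Duan's theorem that a $3$-dimensional Galois representation of van Geemen and Top over $\Q(\sqrt{-3})$ is a quadratic twist of the symmetric square of an elliptic curve, correcting a sign in its statement. The Frobenius traces on the two sides are quadratic character sums, and elementary substitutions turn one into the other. Neither the Faltings--Serre method nor a computer is needed. The argument identifies the elliptic curve and the twist for every member of the selfdual family.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and let $a,s\in K$ satisfy $a\neq\pm1$ and $s\neq0$. Denote by $\cS_{a,s}$ the elliptic surface over the $t$-line with equation
\[
y^2=x\bigl(x^2+2(s^2(a+1)+at^2)x+t^4\bigr).
\]
In the second cohomology of a cyclic quartic base change of $\cS_{a,s}$, van Geemen and Top \cite{GT} found a selfdual $3$-dimensional representation $(V_\ell)_{a,s}$ of $G_K$. Their numerical data suggested a relation
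\begin{equation}\label{star}
\delta(N_{K/\Q}(\fp))\,\tr\bigl(F_\fp\mid (V_\ell)_{a,s}\bigr)=\tr\bigl(F_\fp\mid\Sym^2(T_E)\bigr),
\end{equation}
with $\delta$ a Dirichlet character and $T_E$ the Tate module of an elliptic curve over an extension of $K$ of degree at most $2$ \cite[\S5.4]{GT}.

Now suppose that $a^2=-3$ and $K=\Q(a)$. Put $V_\ell=(V_\ell)_{a,1}$, let $i^2=-1$, and let $E$ be the curve
\begin{equation}\label{eq-E}
Y^2=X^3+(i-1)X^2+\Bigl(-\frac i4-\frac a8-\frac18\Bigr)X.
\end{equation}
It is $2$-isogenous to its conjugate over $K$, and this makes $\Sym^2(T_E)$ a representation of $G_K$ (section~\ref{sec-sym}). Write $\theta_d$ for the character of $G_K$ attached to $K(\sqrt d)/K$. Our purpose is to give an elementary proof of the main theorem of Duan \cite[Theorem~1.1]{Duan}.

\begin{Thm}\label{Thm1}
For every prime $\ell$,
\[
\theta_{-2}\otimes V_\ell\simeq\Sym^2(T_E).
\]
Moreover, \eqref{star} holds with $\delta=\left(\frac{-2}{\cdot}\right)$ at every $\fp\nmid2$.
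\end{Thm}

\begin{Rmk}\label{Rmk-sign}
In \cite{Duan} the surface has parameter $\sqrt{-3}$, and the curve is printed with $+\sqrt{-3}/8$ where \eqref{eq-E} has $-a/8$. These two occurrences of $\sqrt{-3}$ must be taken to be opposite square roots. With the same root in both places the assertion is false, as a count over $\F_{13}$ shows (section~\ref{sec-sign}). Here and below we refer to the arXiv version of \cite{Duan}.
\end{Rmk}

The only earlier proof of Theorem~\ref{Thm1} that we know is Duan's. It sharpens Greni\'e's form \cite{Grenie} of the Faltings--Serre method. It then uses the maximal pro-$2$ extension of $K$ unramified outside $2$, together with the conjugacy classes of the Burnside group $B(2,4)$, to select at most $75$ primes at which the traces are compared. The computation takes about two weeks. The irreducibility of $(V_\ell)_{a,s}$ for rational $a$ was later studied by Duan and Wang \cite{DW}.

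We compare the traces at a variable prime instead. This uses little more than the number of roots of a quadratic equation, and it does not depend on the value of $a$. For arbitrary $K$ and $a\neq\pm1$, put
\begin{equation}\label{eq-Ea}
n=\frac{1+a}8,\qquad \alpha^2-\alpha+n=0,\qquad L=K(\alpha),\qquad E_a:\ y^2=x^3+2x^2+\alpha x.
\end{equation}

\begin{Thm}\label{Thm2}
For every number field $K$, every $(a,s)\in K^2$ with $a\neq\pm1$ and $s\ne0$, and every prime $\ell$, the representations $\theta_{1-a}\otimes(V_\ell)_{a,s}$ and $\Sym^2(T_{E_a})$ of $G_K$ have isomorphic semisimplifications. They are isomorphic if $E_a$ has no complex multiplication.
\end{Thm}

\begin{Rmk}
Thus \eqref{star} holds at almost all primes for the whole family, with $\theta_{1-a}$ in place of $\delta\circ N_{K/\Q}$. The character $\theta_{1-a}$ has the latter form whenever $1-a\in\Q^*K^{*2}$, and in particular for rational $a$.
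\end{Rmk}

The identity behind Theorem~\ref{Thm2} is Proposition~\ref{Prop-Clausen}. It is a finite field form of Clausen's formula
\[
{}_2F_1\bigl(\tfrac14,\tfrac34;1;\alpha\bigr)^2={}_3F_2\bigl(\tfrac14,\tfrac12,\tfrac34;1,1;4\alpha(1-\alpha)\bigr),
\]
and identities of this kind are known. Ahlgren, Ono and Penniston \cite{AOP} used character sums to relate a family of K3 surfaces to symmetric squares, and van Geemen and Top \cite{GT2} explained their result by a correspondence. Evans and Greene \cite{EG} proved a general Clausen formula over finite fields. The closest work to ours is that of Naskr\k{e}cki \cite{Nas}, who relates the hypergeometric motive with the above parameters to twists of the curves $E_a$ through a Shioda--Inose structure; see also Asakura \cite{Asa}. Our technique of counting the fibers of a map of degree two is classical, and is developed by Williams in \cite{Wil}. What we add is the reduction of the van Geemen--Top trace to this hypergeometric sum, and a short double count that proves the required identity at split and inert primes together. None of the results mentioned in this paragraph, and no result proved in \cite{Duan}, is assumed.

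The paper is arranged as follows. Section~\ref{sec-background} describes the two representations and their traces. Section~\ref{sec-sums} compares the traces and proves Theorem~\ref{Thm2}. Section~\ref{sec-Thm1} specializes to $a^2=-3$.

\subsection*{Notations}
\begin{itemize}
\item $G_K$ is the absolute Galois group of $K$. For a prime $\fp$ of $K$, the residue field is $k=\F_q$, and $F_\fp$ is an arithmetic Frobenius element. Traces at $\fp$ are always taken with $\fp\nmid\ell$.
\item For odd $q$, $\eta$ is the quadratic character of $k$, with $\eta(0)=0$. A summation variable with no stated range runs over $k$.
\item Representations have coefficients in $\overline\Q_\ell$. An isomorphism over $\overline\Q_\ell$ gives one over any common field of definition.
\item As \eqref{star} requires, $(V_\ell)_{a,s}$ is normalized like a Tate module, that is, dually to cohomology. The eigenvalues of $F_\fp$ on it are those of geometric Frobenius on cohomology.
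\end{itemize}

\section{Background of Galois representations}\label{sec-background}

We use two general theorems. First, by Chebotarev and Brauer--Nesbitt, two $\ell$-adic representations of $G_K$ that are unramified and have equal Frobenius traces at almost all primes have isomorphic semisimplifications \cite[I.2.3]{Serre}. Second, for an elliptic curve without complex multiplication over a number field, the Galois image in $\GL_2(\Z_\ell)$ is open \cite[IV.2.2]{Serre}. The symmetric square of its Tate module is therefore absolutely irreducible.

\subsection{The symmetric square and its descent}\label{sec-sym}

Put $\bar\alpha=1-\alpha$. The discriminant of $E_a$ is $64\alpha^2\bar\alpha$, which is nonzero because $\alpha\bar\alpha=n$. For $\sigma\in G_L$, let $\phi(\sigma)$ be the natural action of $\sigma$ on $T_{E_a}$. If $L\neq K$, we extend $\phi$ to $G_K$ following Ribet \cite[\S6]{Ribet} and Duan \cite[\S6.1]{Duan}.

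The conjugate curve $\tilde E_a:y^2=x^3+2x^2+\bar\alpha x$ has the standard $2$-isogeny
\[
\mu:\tilde E_a\longrightarrow E_a,\qquad (x,y)\longmapsto\Bigl(\frac{y^2}{c^2x^2},\ \frac{y(x^2-\bar\alpha)}{c^3x^2}\Bigr),\qquad c=\sqrt{-2},
\]
and $\mu^*(dx/y)=c\,dx/y$. For $\sigma\notin G_L$, the endomorphism $\mu\mu^\sigma$ of $E_a$ therefore multiplies $dx/y$ by $c\,\sigma(c)$. In characteristic zero this determines the endomorphism, so
\begin{equation}\label{eq-mu}
\mu\mu^\sigma=[-2\theta_{-2}(\sigma)]\qquad(\sigma\notin G_L).
\end{equation}
For such $\sigma$ define $\phi(\sigma)(P)=\mu(P^\sigma)/\sqrt2$. By \eqref{eq-mu}, and because $\mu^\sigma=\pm\mu$ for $\sigma\in G_L$, the map $\phi$ is multiplicative up to sign. Hence $\Sym^2\phi$ is a representation of $G_K$. This is $\Sym^2(T_{E_a})$.

The same definition applies to a quadratic twist of $E_a$ over $L$, with $\mu$ transported along the twisting isomorphisms. These isomorphisms commute with the Galois action up to sign, so the symmetric square is unchanged. In the absence of complex multiplication the $2$-isogeny is unique up to sign, and we recover the descent used in \cite{Duan}.

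\begin{Lem}\label{Lem-sym}
Let $\fp\nmid2\ell$ be unramified in $L$, and let $\fP\mid\fp$ be a prime of good reduction for $E_a$. Then $\Sym^2(T_{E_a})$ is unramified at $\fp$. With $e_\fP=\tr(F_\fP\mid T_{E_a})$,
\[
\tr\bigl(F_\fp\mid\Sym^2(T_{E_a})\bigr)=
\begin{cases}
e_\fP^2-q&\text{if $\fP$ has norm $q$},\\
q-\eta(-2)e_\fP&\text{if $\fP$ has norm $q^2$}.
\end{cases}
\]
\end{Lem}

\begin{proof}
An inertia group above $\fP$ lies in $G_L$ and acts trivially. For a $2\times2$ matrix $A$,
\[
\tr\Sym^2A=(\tr A)^2-\det A=\tr(A^2)+\det A.
\]
Take $A=\phi(F_\fp)$. Since $\deg\mu=2$, the Weil pairing gives $\det A=q$ in both cases. In the first case $\tr A=e_\fP$. In the second, \eqref{eq-mu} gives $A^2=-\eta(-2)\phi(F_\fP)$.
\end{proof}

\subsection{The representation of van Geemen and Top}

The representation $(V_\ell)_{a,s}$ is cut out as an eigenspace of the covering automorphism of order $4$, so the Lefschetz formula expresses its traces as weighted point counts. This expression is all that we need from the construction. We quote it in the form recorded in \cite[\S2.2]{Duan}; the translation parameter $r$ appearing there is $0$ for our equation.

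\begin{Prop}[{\cite[Prop.~3.1, Thm.~3.5, Prop.~5.2]{GT}}]\label{Prop-GT}
For almost all $\fp$, the representation $(V_\ell)_{a,s}$ is unramified at $\fp$ and
\begin{equation}\label{eq-GT}
\tr\bigl(F_\fp\mid(V_\ell)_{a,s}\bigr)=\#\cS_\infty(k)+\sum_{\tau^2+16\in k^{*2}}\eta(u_\tau^2+4)\,\#\cS_{s\tau/4}(k).
\end{equation}
Here $\tau\in k$, the element $u_\tau$ is either root of $u^2-\tau u-4$, and $\cS_t$ is the projective Weierstrass fiber of $\cS_{a,s}$ over $t$. The fiber $\cS_\infty$ is $y^2=x(x^2+2ax+1)$.
\end{Prop}

\section{Character sums and proof of Theorem \ref{Thm2}}\label{sec-sums}

In this section $q$ is odd. For $b,c\in k$ put
\[
J(b,c)=\sum_x\eta(x^3+bx^2+cx)=\sum_{x\neq0}\eta\Bigl(x+b+\frac cx\Bigr).
\]
The projective cubic $y^2=x^3+bx^2+cx$, singular or not, has $q+1+J(b,c)$ points. Rescaling $x$ gives
\begin{equation}\label{eq-scale}
J(db,d^2c)=\eta(d)J(b,c)\qquad(d\in k^*).
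\end{equation}
We shall express the traces of both representations in terms of
\[
H(n)=\sum_z\eta\bigl(z(z-1)\bigr)J(1,nz).
\]

Let $R$ be either $k\times k$ or $\F_{q^2}$, and put $\epsilon=1$ or $\epsilon=-1$ respectively. Write $x\mapsto\bar x$ for the nontrivial $k$-automorphism of $R$, and put $\Tr x=x+\bar x$ and $\Nm x=x\bar x$.

\begin{Lem}\label{Lem-count}
Let $b,c,u\in k$.
\begin{enumerate}
\item Exactly $1+\epsilon\eta(u^2-4c)$ elements of $R$ have trace $u$ and norm $c$.
\item $J(b,c)=\sum_u\eta\bigl((u+b)(u^2-4c)\bigr)$.
\item If $c\neq0$, then $\sum_{x\in R,\ \Nm x=c}\eta(\Tr x+b)=\epsilon J(b,c)$.
\end{enumerate}
\end{Lem}

\begin{proof}
A double root of $X^2-uX+c$ gives one element in either algebra. Two distinct roots give two elements of $k\times k$ and none of $\F_{q^2}$ if they lie in $k$, and the reverse if they do not. This proves (1). Since $\sum_u\eta(u+b)=0$, the sum in (3) is therefore $\epsilon\sum_u\eta((u+b)(u^2-4c))$. For $R=k\times k$ and $c\ne0$ that sum is $J(b,c)$ by definition. This proves (2) and (3) for $c\neq0$. For $c=0$, (2) is the definition of $J$.
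\end{proof}

\subsection{The sum attached to the surface}

\begin{Prop}\label{Prop-surface}
Let $a,s\in k$, and suppose that $s$ and $n=(1+a)/8$ are nonzero. Then the right side of \eqref{eq-GT} equals $\eta(2)H(n)$.
\end{Prop}

\begin{proof}
Call this number $W$. We sum over $v=u_\tau/2$ instead of $\tau$. Each $\tau$ in \eqref{eq-GT} comes from two values of $v$, and the remaining $v\in k^*$ satisfy $v^2+1=0$. Thus
\begin{equation}\label{eq-v}
2W=2\,\#\cS_\infty(k)+\sum_{v\neq0}\eta(v^2+1)\,\#\cS_t(k),\qquad t=\frac{s(v^2-1)}{2v}.
\end{equation}
For $v^2+1\neq0$ put $w=(v^2-1)/(v^2+1)$. Then $s^2+t^2=\bigl(s(v^2+1)/(2v)\bigr)^2$ is a nonzero square, and $t^2=w^2(s^2+t^2)$. The coefficient of $x^2$ in the equation of $\cS_t$ is $16n(s^2+t^2)-2t^2$. By \eqref{eq-scale},
\[
\#\cS_t(k)=q+1+f(w),\qquad\text{where } f(w)=J(16n-2w^2,\,w^4).
\]
Also $\#\cS_\infty(k)=q+1+f(\pm1)$.

A given $w\neq\pm1$ comes from the $1+\eta(1-w^2)$ solutions of $v^2=(1+w)/(1-w)$, and these satisfy $v^2+1=2/(1-w)$. Its total weight in \eqref{eq-v} is therefore
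\[
\eta(2-2w)+\eta(2+2w).
\]
At $w=\pm1$ this expression equals $1$, which accounts for the term $2\,\#\cS_\infty(k)$. The weights sum to zero and $f$ is even, so
\[
W=\eta(2)\sum_w\eta(w+1)f(w).
\]
Apply Lemma~\ref{Lem-count}(2) to $f(w)$ and substitute $u=2w^2-16nz$. This gives
\[
f(w)=\sum_z\eta\bigl(z(z-1)(w^2-4nz)\bigr).
\]
Finally, $\sum_w\eta\bigl((w+1)(w^2-4nz)\bigr)=J(1,nz)$, again by Lemma~\ref{Lem-count}(2).
\end{proof}

\subsection{The sum attached to the elliptic curve}

Let $n\in k$ with $n\neq0,\frac14$. Take $R=k[X]/(X^2-X+n)$, and let $\alpha$ be the class of $X$. Then $\epsilon=\eta(1-4n)$, $\Tr\alpha=1$, $\Nm\alpha=n$ and $\alpha\notin k$. Put
\[
\Sigma=\sum_{x\in R}\eta\bigl(\Nm(x^3+2x^2+\alpha x)\bigr).
\]

\begin{Prop}\label{Prop-Clausen}
We have $\Sigma=\epsilon\,\eta(-2)\bigl(q+H(n)\bigr)$.
\end{Prop}

\begin{proof}
We compare both sides with
\[
M=\sum_{x,y\in k^*}\eta\Bigl(x+\frac nx+y+\frac ny-2\Bigr).
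\]

\emph{Step 1: $M=\eta(-2)(q+H(n))$.} Put $y=rx$. For $r\neq-1$, taking $(1+r)x$ as the variable shows that the sum over $x$ is $J\bigl(-2,\,n(r+2+1/r)\bigr)$. For $r=-1$ it is $(q-1)\eta(-2)=q\eta(-2)+J(-2,0)$. The equation $r+2+1/r=4z$ has $1+\eta(z(z-1))$ solutions $r\in k^*$. Hence
\[
M=q\eta(-2)+\sum_z\bigl(1+\eta(z(z-1))\bigr)J(-2,4nz).
\]
Summing over $z$ first shows that $\sum_zJ(-2,4nz)=0$, and $J(-2,4nz)=\eta(-2)J(1,nz)$ by \eqref{eq-scale}. This proves the claim.

\smallskip
\emph{Step 2: $\Sigma=\epsilon M$.} For $x\in R^*$ put $g(x)=x+2+\alpha/x$, so that $\Sigma=\sum_{x\in R^*}\eta(\Nm g(x))$. The norm maps $R^*$ onto $k^*$, so $\xi\mapsto\eta(\Nm\xi)$ is a nontrivial character of $R^*/k^*$. We evaluate in two ways the sum
\[
D=\sum_{\substack{x\in R^*,\ \xi\in R^*/k^*\\ \Tr(\xi g(x))=0}}\eta(\Nm\xi).
\]

First fix $x$. The elements of trace zero are the $k$-multiples of the unit $\alpha-\bar\alpha$, whose norm is $4n-1$. If $g(x)$ is a unit, only the class of $\xi=(\alpha-\bar\alpha)/g(x)$ occurs, and it contributes $\epsilon\eta(-1)\eta(\Nm g(x))$. If $g(x)$ is a nonzero nonunit, no class occurs. If $g(x)=0$, all classes occur and their contributions cancel. Therefore
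\begin{equation}\label{eq-D}
D=\epsilon\,\eta(-1)\,\Sigma.
\end{equation}

Next fix $\xi\in R^*$, and sort the $x$ by their norm $y\in k^*$. Since $1/x=\bar x/y$, we must count the solutions of
\[
\Nm x=y,\qquad\Tr(\gamma x)=-2\Tr\xi,\qquad\text{where }\gamma=\xi+\bar\alpha\bar\xi/y.
\]
Put $\Delta=(\Tr\xi)^2-y\Nm\gamma$. There are three cases.
\begin{itemize}
\item If $\gamma$ is a unit, Lemma~\ref{Lem-count}(1), applied to $\gamma x$, gives $1+\epsilon\eta(\Delta)$ solutions.
\item If $\gamma=0$, then $\Tr\xi\neq0$, since otherwise $\bar\alpha=y\in k$. There is no solution, and $\eta(\Delta)=1$.
\item If $R=k\times k$ and exactly one coordinate of $\gamma$ vanishes, there is one solution if $\Tr\xi\neq0$ and none otherwise. The number of solutions is $\eta(\Delta)$.
\end{itemize}
So the count $1+\epsilon\eta(\Delta)$ is always correct when $R$ is a field. When $R=k\times k$, it is too large by the number of vanishing coordinates of $\gamma$, and each of the two coordinates vanishes for exactly one $y\in k^*$. In both cases the number of $x$ paired with $\xi$ is
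\[
q-2-\epsilon+\epsilon\sum_{y\neq0}\eta(\Delta).
\]
The term $q-2-\epsilon$ does not depend on $\xi$, so it contributes nothing to $D$.

Expanding $\Nm\gamma$ and using $1-\alpha=\bar\alpha$, we find
\begin{align*}
\Delta&=\Tr(\xi^2)+2\Nm\xi-\Tr(\alpha\xi^2)-\Bigl(y+\frac ny\Bigr)\Nm\xi\\
&=-\Nm\xi\cdot\Bigl(\Tr\zeta+y+\frac ny-2\Bigr),\qquad\text{where }\zeta=-\bar\alpha\,\xi/\bar\xi.
\end{align*}
The map $\xi\mapsto\xi/\bar\xi$ embeds $R^*/k^*$ in the group of elements of norm one, and both groups have order $q-\epsilon$. Hence $\zeta$ runs once through the elements of norm $n$. By Lemma~\ref{Lem-count}(3),
\[
D=\epsilon\,\eta(-1)\sum_{y\neq0}\ \sum_{\Nm\zeta=n}\eta\Bigl(\Tr\zeta+y+\frac ny-2\Bigr)
=\eta(-1)\sum_{y\neq0}J\Bigl(y+\frac ny-2,\ n\Bigr)=\eta(-1)M.
\]
Comparison with \eqref{eq-D} gives $\Sigma=\epsilon M$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}

\begin{proof}[Proof of Theorem \ref{Thm2}]
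Let $\fp$ be a prime at which \eqref{eq-GT} holds and at which $2$, $\ell$, $s$, $1+a$ and $1-a$ are units. This excludes finitely many primes. Form $R$ and $\Sigma$ from the reduction of $n=(1+a)/8$. Since $1-4n=(1-a)/2$, we have $\epsilon=\eta(2)\eta(1-a)$. Let $\fP$ be a prime of $L$ above $\fp$. The hypotheses of Lemma~\ref{Lem-sym} hold.

Suppose that $\epsilon=1$. Then $\fP$ has norm $q$. If $\beta\in k$ is the reduction of $\alpha$ at $\fP$, then $e_\fP=-J(2,\beta)$ and $\Sigma=J(2,\beta)J(2,1-\beta)$. Lemma~\ref{Lem-count}(2) with $u=x-2$, followed by \eqref{eq-scale}, gives
\[
J(2,\beta)=J(-4,4-4\beta)=\eta(-2)J(2,1-\beta).
\]
Thus $\Sigma=\eta(-2)e_\fP^2$.

Suppose that $\epsilon=-1$. Then $R$ is the residue field of $\fP$, and $\eta\circ\Nm$ is its quadratic character. Thus $\Sigma=-e_\fP$.

In both cases Lemma~\ref{Lem-sym}, Proposition~\ref{Prop-Clausen} and Proposition~\ref{Prop-surface}, in this order, give
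\[
\tr\bigl(F_\fp\mid\Sym^2(T_{E_a})\bigr)=\eta(-2)\Sigma-\epsilon q=\epsilon H(n)=\eta(1-a)\,\tr\bigl(F_\fp\mid(V_\ell)_{a,s}\bigr).
\]
As $\eta(1-a)=\theta_{1-a}(F_\fp)$, the semisimplifications agree. If $E_a$ has no complex multiplication, then $\Sym^2(T_{E_a})$ is irreducible. Both representations are then irreducible, hence isomorphic.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{sec-Thm1}

From now on $a^2=-3$, $K=\Q(a)$ and $s=1$. The number $\omega=(1+a)/2$ is a primitive sixth root of unity, and
\begin{equation}\label{eq-omega}
n=\omega/4,\qquad 1-a=-2\omega^2,\qquad 1-4n=(i\omega)^2.
\end{equation}
In \eqref{eq-Ea} we may therefore take $\alpha=(1-i\omega)/2$ and $L=K(i)$.

\subsection{Specialization of Theorem \ref{Thm2}}

\begin{Lem}\label{Lem-CM}
The curve $E_a$ has no complex multiplication.
\end{Lem}

\begin{proof}
The prime $13$ splits completely in $L$. Let $\fP_1$ and $\fP_2$ be the primes above it at which $(a,i)$ reduces to $(7,8)$ and $(6,8)$. There $\alpha$ reduces to $4$ and $6$ respectively. The nonzero squares modulo $13$ are $1,3,4,9,10,12$, and we have
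\[
\begin{array}{c|cccccccccccc}
x&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
x+2+4/x&7&6&2&7&0&0&4&4&10&2&11&10\\
x+2+6/x&9&7&7&1&3&9&8&1&3&10&10&8
\end{array}
\]
Hence $e_{\fP_1}=-J(2,4)=2$ and $e_{\fP_2}=-J(2,6)=-4$. Both reductions are ordinary. Their geometric endomorphism algebras are $\Q(\sqrt{4-52})=\Q(\sqrt{-3})$ and $\Q(\sqrt{16-52})=\Q(\sqrt{-1})$. The geometric endomorphism algebra of $E_a$ embeds in both, so it is $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Put $d=(i-1)/2$. Then $d^2\alpha=-i/4-\omega/4$, so \eqref{eq-E} reads
\[
Y^2=X^3+2dX^2+d^2\alpha X.
\]
Thus $E$ is a quadratic twist of $E_a$ over $L$, and $\Sym^2(T_E)\simeq\Sym^2(T_{E_a})$ by section~\ref{sec-sym}. By \eqref{eq-omega} we have $\theta_{1-a}=\theta_{-2}$. Theorem~\ref{Thm2} and Lemma~\ref{Lem-CM} now give
\[
\theta_{-2}\otimes V_\ell\simeq\Sym^2(T_E).
\]

The extension $L/K$ is unramified outside $2$. The numbers $\alpha$ and $\bar\alpha$ are integral outside $2$ and have product $\omega/4$, so $E_a$ has good reduction outside $2$. By Lemma~\ref{Lem-sym}, $\Sym^2(T_E)$ is unramified at every $\fp\nmid2\ell$, and hence so is $V_\ell$. Taking the trace of $F_\fp$ gives \eqref{star}, because $\theta_{-2}(F_\fp)=\left(\frac{-2}{q}\right)$.
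\end{proof}

\subsection{The choice of square root}\label{sec-sign}

We finish by justifying Remark~\ref{Rmk-sign}, independently of section~\ref{sec-sums}. Let $\fp=(13,a-7)$. The fibers that occur in \eqref{eq-GT} are the following.
\[
\begin{array}{c|cccc}
t&\infty&0&\pm3&\pm4\\ \hline
\text{weight}&1&-1&1&-1\\
\#\cS_t(\F_{13})&16&13&16&13
\end{array}
\]
Hence $\tr(F_\fp\mid V_\ell)=16-13+32-26=9$, and the trace on $\theta_{-2}\otimes V_\ell$ is $-9$. This equals $e_{\fP_1}^2-13$, in agreement with Theorem~\ref{Thm1}.

Now replace $-a/8$ by $+a/8$ in \eqref{eq-E}. The reduction of the new curve at $\fP_1$ is the reduction of $E$ at $\fP_2$, so its symmetric square has trace $e_{\fP_2}^2-13=3$ at $\fp$. Since $3\neq\pm9$, that symmetric square is not a quadratic twist of $V_\ell$.

\end{document}
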